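\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\ulocd}{\operatorname{\overline{\dim}_{loc}}}
\newcommand{\llocd}{\operatorname{\underline{\dim}_{loc}}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\rho}{\varrho}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
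\newtheorem{proposition}{Proposition}[section]
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{notation}{Notation}[section]
\numberwithin{equation}{section}

\title{Dimension, aperture, and the size of conical densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the best constant in the conical density theorem for general measures on $\R^d$. For measures of dimension $m+\tau$ and cones of aperture $\alpha$ around planes of codimension $m$, we show that it equals $\alpha^{m\kappa/\tau+O(1)}2^{O(1/\tau)}$, where $\kappa=(m+1)(d-m)-1+\min\{m,d-m\}$. We also obtain the dependence on the proportion of scales, over its whole range. In the plane, for $\alpha<1/\sqrt2$, the constant is $(\alpha^2/2)^{(1+o(1))/\tau}$ as $\tau\to0$.
\end{abstract}

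\maketitle

\section{Introduction and statement of main results}

For a measure $\mu$ on $\R^d$ and a point $x$ in its support, write
\[
\llocd(\mu,x)=\liminf_{r\searrow0}\frac{\log\mu(B(x,r))}{\log r}\quad\text{and}\quad\ulocd(\mu,x)=\limsup_{r\searrow0}\frac{\log\mu(B(x,r))}{\log r}
\]
for the \emph{lower} and \emph{upper local dimensions}. Where these exceed an integer $m$, the measure cannot follow an $m$-dimensional Lipschitz graph through too many scales. Conical density theorems make this precise: for many radii $r$, every cone around a $(d-m)$-plane through $x$ receives a fixed fraction $c$ of the mass of the closed ball $B(x,r)$.

The number of such scales is well understood, but much less is known about $c$. Sahlsten, Shmerkin and Suomala, who proved the theorem in the form considered here, asked for the asymptotics of $c$ as the cones become narrow or the dimension approaches $m$ \cite[Section 4, item 3]{SSS}. We give upper and lower bounds which treat both limits at once and have the same leading term. In the plane we also compute the exact rate in the second limit.

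The results are stated in the remainder of this section. Section \ref{sec:prelim} contains general lemmas on cones and dyadic cubes, and the theorems are proved in Section \ref{sec:proofs}. Section \ref{sec:remarks} describes what remains open.

\subsection{Conical densities}

\begin{notation}
Measures are finite Borel measures with compact support, logarithms have base $2$, and $[N]=\{1,\dots,N\}$. We put
\[
\Omega_s(\mu)=\{x:\llocd(\mu,x)\ge s\}\quad\text{and}\quad\Omega^s(\mu)=\{x:\ulocd(\mu,x)\ge s\}.
\]
\end{notation}

\begin{notation}[Cones]
Let $m\in[d-1]$ and $0<\alpha<1$. For a linear subspace $V$ of dimension $d-m$ and $\theta\in\S^{d-1}$, let
\begin{align*}
X(V,\alpha)&=\{y\in\R^d:\dist(y,V)<\alpha|y|\},\\
H(\theta,\alpha)&=\{y\in\R^d:y\cdot\theta>\alpha|y|\}.
\end{align*}
The sets $\Gamma(V,\theta,\alpha)=X(V,\alpha)\setminus H(\theta,\alpha)$ are called \emph{$\alpha$-cones}. For $x\in\spt\mu$, let
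\[
\Theta_\alpha(\mu,x,r)=\inf\Big\{\frac{\mu(B(x,r)\cap(x+\Gamma))}{\mu(B(x,r))}:\Gamma\text{ is an $\alpha$-cone}\Big\}.
\]
\end{notation}

\begin{definition}[The best constant]
Let $m<s\le d$ and $0\le p<\frac{s-m}{d-m}$. A number $c\ge0$ is \emph{admissible} if, for every measure $\mu$ on $\R^d$, the proportions
\[
p_N(x)=\tfrac1N\card\{k\in[N]:\Theta_\alpha(\mu,x,2^{-k})>c\}
\]
satisfy $\liminf_N p_N(x)>p$ for $\mu$ almost every $x\in\Omega_s(\mu)$ and $\limsup_N p_N(x)>p$ for $\mu$ almost every $x\in\Omega^s(\mu)$. The supremum of the admissible numbers is denoted by $c_*=c_*(m,s,d,\alpha,p)$. Clearly $c_*\le1$.
\end{definition}

Conical densities of Hausdorff measures were studied by Besicovitch, Marstrand, Salli and Mattila; see \cite{Salli,Mattila88,Mattila95}. The non-symmetric cones above appear in the work of K\"aenm\"aki and Suomala \cite{KS}. For general measures, infinitely many good scales were found in \cite{CKRS,KRS}, and \cite[Theorem 1.2]{SSS} states that $c_*>0$ for some $p>0$ depending on $\alpha$. The constants of \cite{SSS} are effective, but they pass through the Erd\H{o}s--F\"uredi theorem on large angles and are not polynomial in $\alpha$. K\"aenm\"aki, Sahlsten and Shmerkin \cite[Theorem 2.3]{KSS} then used the scenery flow to identify $\frac{s-m}{d-m}$ as the critical proportion of scales. Their theorem gives no explicit lower bound for the constant.

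Our results are expressed through the quantities
\[
\tau=s-m-p(d-m)>0\quad\text{and}\quad\kappa=(m+1)(d-m)-1+\min\{m,d-m\}.
\]

\begin{theorem}\label{thm:main}
There is $C=C(d)<\infty$ such that, for all $m\in[d-1]$, $m<s\le d$, $0<\alpha<1$ and $0\le p<\frac{s-m}{d-m}$,
\[
\Big|\log\frac1{c_*}-\frac{(1-p)m\kappa}{\tau}\log\frac1\alpha\Big|\le C\Big(\frac1\tau+\log\frac1\alpha\Big).
\]
\end{theorem}

Thus $c_*$ is polynomial in $\alpha$, and its exponent is $(1-p)m\kappa/\tau$ up to an additive error depending only on $d$. For example, $\kappa=d$ when $m=d-1$, and $\kappa=2d-2$ when $m=1$. The upper bound for $c_*$ comes from self-similar measures with strong separation, so the estimate cannot be improved for Ahlfors regular measures.

Informally, $\alpha^{-\kappa}$ is the largest $m$-dimensional area of a subset of the unit ball in which every point is the vertex of an empty $\alpha$-cone. One steep Lipschitz graph accounts for the exponent $\min\{m,d-m\}$. The rest of $\kappa$ counts the essentially different cones. The main point is that graphs belonging to all of these cones can be interlaced, with only a constant factor lost.

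\subsection{Dimensions near the critical value}

For fixed $\alpha$, Theorem \ref{thm:main} gives $\log(1/c_*)=O(1/\tau)$. The next theorem shows that this order is correct for every aperture, and identifies the rate in the plane.

\begin{theorem}\label{thm:limit}
Fix $d$, $m$, $0<\alpha<1$ and $p_0<1$, and let $\tau\to0$ with $p\le p_0$.
\begin{enumerate}
\item In every dimension, $\liminf\frac{\tau}{1-p}\log\frac1{c_*}\ge m\log\frac1{\alpha^2}$.
\item If $d=2$, then $\limsup\frac{\tau}{1-p}\log\frac1{c_*}\le\log\frac2{\alpha^2}$.
\item If $d=2$ and $\alpha<1/\sqrt2$, then
\[
c_*=\Big(\frac{\alpha^2}{2}\Big)^{(1+o(1))(1-p)/\tau}.
\]
\end{enumerate}
\end{theorem}

For $\alpha<1/\sqrt2$ the planar definition concerns ordinary one-sided sectors of half-angle $\arcsin\alpha$. With $p=0$, part (3) says that $c_*^{\,s-1}\to\alpha^2/2$ as $s\searrow1$.

\begin{remark}
In the arXiv version of \cite[Theorem 2.3]{KSS}, a single constant is stated to give the proportion $\frac{s-m}{d-m}$ itself. This is not possible for $s<d$, since $c_*\to0$ as $p\nearrow\frac{s-m}{d-m}$ by Theorem \ref{thm:limit}(1). Our examples are estimated on whole intervals of radii, so they apply equally to the continuous scales used there. The constant must be allowed to depend on $p<\frac{s-m}{d-m}$, and Theorem \ref{thm:main} is a quantitative form of the statement so understood.
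\end{remark}

\section{Preliminaries}\label{sec:prelim}

Unless we say otherwise, $C,C_1,C_2,\dots$ are large constants depending only on $d$, and $C$ may change from line to line. We abbreviate
\[
n=d-m,\qquad q=\min\{m,n\},\qquad D=mn+n-1,\qquad\text{so that }\kappa=D+q.
\]

\subsection{Geometry of cones}

In the plane, $S(v,\beta)$ is the open sector of nonzero vectors making an angle less than $\beta$ with $v\in\S^1$.

\begin{lemma}\label{lem:cones}
Let $0<\alpha<\alpha'<1$.
\begin{enumerate}
\item There are at most $C\alpha^{-D}$ pairs $(V_i,\theta_i)$, with $\theta_i\in V_i$, such that every $\alpha$-cone contains some $\Gamma(V_i,\theta_i,\alpha/4)$.
\item If $y\in\Gamma(V,\theta,\alpha)$ and $|y'-y|\le\frac12(\alpha'-\alpha)|y|$, then $y'\in\Gamma(V,\theta,\alpha')$.
\item If $d=2$ and $\beta=\arcsin\alpha$, every $\alpha$-cone contains a sector $S(v,\beta)$. If $\beta\le\pi/4$, every such sector is an $\alpha$-cone.
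\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $V$ and $\theta$, write the projection of $\theta$ to $V$ as $t\theta'$, with $0\le t\le1$ and $\theta'\in V\cap\S^{d-1}$. Then $y\cdot\theta\le t\,y\cdot\theta'+\dist(y,V)$, so $\Gamma(V,\theta',\alpha/2)\subset\Gamma(V,\theta,\alpha)$. The pairs $(V,\theta')$ form a compact manifold of dimension $D$. It suffices to take an $\alpha/4$-net in it, measuring the distance between subspaces by the norm of the difference of their projections.

(2) With $\epsilon=\frac12(\alpha'-\alpha)$, we have $\dist(y',V)<(\alpha+\epsilon)|y|$ and $y'\cdot\theta\le(\alpha+\epsilon)|y|$, while $\alpha'|y'|\ge(\alpha'-\epsilon)|y|=(\alpha+\epsilon)|y|$.

(3) The set $X(V,\alpha)$ consists of two opposite sectors of half-angle $\beta$, separated by angles $\pi-2\beta$. The open sector $H(\theta,\alpha)$ has total angle $\pi-2\beta$, so it cannot meet both. If $\beta\le\pi/4$, it can be made to contain either one.
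\end{proof}

\subsection{Rare scales}

\begin{notation}
Let $\cQ_k$ be the half-open dyadic cubes of side $2^{-k}$, and let $Q^{k,x}\in\cQ_k$ be the one containing $x$. For $Q\in\cQ_k$, the notation $Q'\prec_aQ$ means that $Q'\in\cQ_{k+a}$ and $Q'\subset Q$. The concentric dilate of $Q$ by a factor $K$ is $KQ$.
\end{notation}

We use the following case of the law of large numbers for bounded martingale differences; see \cite[Lemma 2.8]{SSS}.

\begin{lemma}\label{lem:lln}
Let $a\in\N$ and, for each $k$, let $Z_k$ be a union of cubes of $\cQ_{k+a}$. For every measure $\mu$ and $\mu$ almost every $x$,
\[
\lim_{N\to\infty}\frac1N\sum_{k=1}^N\Big(\1_{Z_k}(x)-\frac{\mu(Z_k\cap Q^{k,x})}{\mu(Q^{k,x})}\Big)=0.
\]
\end{lemma}

Call $\mu$ \emph{well placed} if, for all $j,K\in\N$ and $\mu$ almost every $x$, the set of $k$ with $KQ^{k,x}\not\subset Q^{k-j,x}$ has upper density at most $2dK2^{-j}$. Lebesgue almost every $x$ has this property, by Lemma \ref{lem:lln}. By Fubini's theorem, almost every translate of a given measure is therefore well placed. This use of random translations is taken from \cite{SSS}. The next lemma is a version of \cite[Lemma 2.4]{SSS} with polynomial bounds.

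\begin{lemma}\label{lem:rare}
Let $\mu$ be well placed, $K\in\N$ and $0<\eta<1$. Suppose that the sets $Z_k$ of Lemma \ref{lem:lln} satisfy
\[
\mu(Z_k\cap Q)\le\Big(\frac{\eta}{12dK}\Big)^{d+2}\mu(KQ)\quad\text{for all }Q\in\cQ_k.
\]
Then $\{k:x\in Z_k\}$ has upper density at most $\eta$ for $\mu$ almost every $x$.
\end{lemma}

\begin{proof}
Choose $j$ with $6dK/\eta\le2^j<12dK/\eta$. The cubes $Q'\prec_jQ$ with $\mu(Q')<2^{-j(d+1)}\mu(Q)$ carry at most a proportion $2^{-j}$ of the mass of $Q$. By Lemma \ref{lem:lln}, for almost every $x$ we have
\[
\mu(KQ^{k,x})\le\mu(Q^{k-j,x})\le2^{j(d+1)}\mu(Q^{k,x})
\]
outside a set of $k$ of upper density at most $(2dK+1)2^{-j}\le\eta/2$. Whenever these inequalities hold, $\mu(Z_k\cap Q^{k,x})\le\frac\eta2\mu(Q^{k,x})$. Now apply Lemma \ref{lem:lln} again.
\end{proof}

\subsection{Counting cubes}

In this subsection the constants implied by $O(\cdot)$ may depend on everything except $N$.

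\begin{lemma}\label{lem:count}
Let $L\in\N$, $M\ge1$ and $0\le u\le1$. Suppose that, for all $k$ and $Q\in\cQ_k$, the set $E_k$ meets at most $M$ cubes $Q'\prec_LQ$. Then the points of a fixed bounded set which lie outside $E_k$ for at most $uN$ values of $k\in[N]$ can be covered by $O(2^{tN})$ cubes of $\cQ_N$, where
\[
t=ud+\frac{(1-u)\log M+1}{L}.
\]
\end{lemma}

\begin{proof}
We may assume $M\le2^{dL}$. Let $J=\lceil N/L\rceil$, and let $x$ be one of the points in question. For some $j\in[L]$, we have $x\notin E_k$ for at most $uJ+1$ of the indices $k=j,j+L,\dots,j+(J-1)L$. There are at most $L2^J$ choices for $j$ and this set of exceptional indices. Given $Q^{k,x}$, there are at most $M$ possibilities for $Q^{k+L,x}$ if $x\in E_k$, and $2^{dL}$ otherwise. Hence there are $O((2M^{1-u}2^{udL})^J)$ possibilities for $Q^{j+JL,x}$, and this cube determines $Q^{N,x}$.
\end{proof}

\begin{lemma}\label{lem:bc}
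Let $t<s$, and suppose that $G_N$ can be covered by $O(2^{tN})$ sets of diameter at most $\sqrt d\,2^{-N}$. Then $\mu$ almost every $x\in\Omega_s(\mu)$ lies outside $G_N$ for all large $N$, and $\mu$ almost every $x\in\Omega^s(\mu)$ lies outside $G_N$ for infinitely many $N$.
\end{lemma}

\begin{proof}
Take the covering sets closed, and fix $t<t'<s$. Those of measure less than $2^{-t'N}$ have total measure $O(2^{(t-t')N})$. By the Borel--Cantelli lemma, for almost every $x$ and all large $N$, the inclusion $x\in G_N$ implies $\mu(B(x,\sqrt d\,2^{-N}))\ge2^{-t'N}$. Both local dimensions can be computed along these radii.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{General outline}

Both theorems are proved in the same four steps.
\begin{enumerate}
\item Show that a cone of relative mass about $2^{-mL}$ is essentially empty over the next $L$ dyadic scales.
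\item Show that, over $L$ scales, a set with empty cones grows at most $A$ times faster than an $m$-plane. This bounds the dimension by about $m+(\log A)/L$, and so bounds $c_*$ from below.
\item Replace the unit $m$-cube by a \emph{block}: a union of small $m$-cubes, of total area about $A$, in which every point has an empty cone.
\item Repeat this replacement with $L$ flat scales between consecutive blocks. The resulting measure bounds $c_*$ from above.
\end{enumerate}
In Theorem \ref{thm:main}, $A$ is comparable to $\alpha^{-\kappa}$. In the planar case of Theorem \ref{thm:limit}, we may not lose any constant factor, and $A$ is close to $2/\alpha^2$.

\subsection{Proof of Theorem \ref{thm:main}: the lower bound}\label{sec:lower}

Fix $L\in\N$, an integer $b\ge0$ and $0<\eta<1$. The parameter $b$ will be zero until Section \ref{sec:limit}. Put
\begin{equation}\label{eq:c}
c=C_1^{-1}(2^{-b}\eta)^{d+2}\alpha^{D+m}2^{-mL}.
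\end{equation}
Let $h$ be the least integer with $2^h\ge1+\sqrt d$, and let $r_k=2^{h-k}$. We call $k\in\Z$ \emph{light} at $x\in\spt\mu$ if $\Theta_\alpha(\mu,x,r_k)\le c$, and \emph{heavy} otherwise. Let $\Lambda_k$ be the set of points at which at least one of $k-b,\dots,k$ is light.

\begin{proposition}\label{prop:light}
If $C_1$ is large enough and $\mu$ is well placed, there are sets $E_k\subset\Lambda_k$ with the following properties.
\begin{enumerate}
\item For $\mu$ almost every $x$, the set $\{k:x\in\Lambda_k\setminus E_k\}$ has upper density at most $\eta$.
\item For $Q\in\cQ_k$, the set $E_k$ meets at most $M=C\alpha^{-\kappa}2^{mL}$ cubes $Q'\prec_LQ$.
\item Each $x\in E_k$ has an $\alpha$-cone $\Gamma_x$ such that $x+\Gamma_x$ contains no ball $B(y,\sqrt d\,2^{-k-L})$ with $y\in E_k\cap B(x,2^{-k})$.
\end{enumerate}
\end{proposition}

The proof is a quantitative form of the classical passage from empty cones to Lipschitz graphs \cite[Lemma 15.13]{Mattila95}. The choice of an extremal point to deal with the half-space follows \cite[Theorem 3.1]{CKRS}.

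\begin{proof}
Let $K=2^{h+b+3}$. For $x\in\Lambda_k$, choose an $\alpha$-cone $\Gamma_x$ with
\begin{equation}\label{eq:lightcone}
\mu(B(x,r_k)\cap(x+\Gamma_x))\le2c\,\mu(B(x,r_{k-b}))\le2c\,\mu(KQ).
\end{equation}
The last inequality holds for every $Q\in\cQ_k$ with $\dist(x,Q)\le2^{-k}$.

Fix $Q\in\cQ_k$ and, for the moment, take its side as the unit of length. Let $\rho=2^{-L}$. Put $w=\alpha\rho$ if $m\le n$, and $w=\rho$ if $m>n$. Fix $a\ge L$ with $\sqrt d\,2^{-a}\le w$. By Lemma \ref{lem:cones}(1), we can assign to each $x\in\Lambda_k\cap Q$ an index $i$ with $\Gamma(V_i,\theta_i,\alpha/4)\subset\Gamma_x$. Partition $V_i^\perp$ into cubes of side $w$, and group the points of index $i$ according to the cube containing their projection. Altogether there are at most $C\alpha^{-D}w^{-m}$ groups.

In each group, choose a point $x$ for which $x\cdot\theta_i$ is within $w$ of its supremum over the group. If $y$ is in the group and $y'\in Q^{k+a,y}$, then
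\[
\dist(y'-x,V_i)\le Cw\quad\text{and}\quad(y'-x)\cdot\theta_i\le2w.
\]
Hence either $Q^{k+a,y}\subset x+\Gamma_x$ or $|y-x|\le Cw/\alpha$. By \eqref{eq:lightcone}, the cubes $Q^{k+a,y}$ of the first kind in one group have total mass at most $2c\,\mu(KQ)$. The points of the second kind in one group lie in a box with $m$ sides of length $w$ and $n$ sides of length $Cw/\alpha$. Summing over the groups, they meet at most
\[
C\alpha^{-D}w^{-m}\Big(\frac{w}{\alpha\rho}\Big)^n=C\alpha^{-\kappa}2^{mL}=M
\]
cubes $Q'\prec_LQ$.

Let $Z_k\cap Q$ consist of all the cubes of the first kind, together with those of these $M$ cubes whose mass is at most $2c\,\mu(KQ)$. As $\kappa\le D+m$,
\[
\mu(Z_k\cap Q)\le Cc\,\alpha^{-D-m}2^{mL}\mu(KQ).
\]
Put $E_k=\Lambda_k\setminus Z_k$. Then (2) holds, and (1) follows from Lemma \ref{lem:rare} if $C_1$ is large. For $x,y$ as in (3), the cube $Q^{k+L,y}$ lies in $B(x,r_k)$ and has mass greater than $2c\,\mu(KQ^{k,y})$. By \eqref{eq:lightcone}, it is not contained in $x+\Gamma_x$. This gives (3).
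\end{proof}

Say that $k$ is \emph{lost} at $x$ if $x\in\Lambda_k\setminus E_k$. Let $G_N$ be the set of $x\in\spt\mu$ at which at most $(p+\eta)N$ of the indices $k\in[N]$ are heavy and at most $2\eta N$ are lost. At almost every point the second condition holds for all large $N$, by Proposition \ref{prop:light}(1). Admissibility is unaffected by translating $\mu$ or shifting the indices by $h$. We conclude:
\begin{equation}\label{eq:criterion}
\parbox{0.85\textwidth}{If the sets $G_N$ satisfy the hypothesis of Lemma \ref{lem:bc} for every well placed $\mu$, then $c_*\ge c$.}
\end{equation}

\begin{proof}[Proof of the lower bound for $c_*$]
Let $L$ be the least integer with
\[
L>\frac{(1-p)\kappa\log(1/\alpha)+C_2}{\tau},
\]
and take $b=0$ and $\eta=1/L$. Since $\tau\le(1-p)d$, we have $u:=p+3\eta\le1$ if $C_2\ge3d$. A point of $G_N$ lies outside $E_k$ for at most $uN$ values of $k\in[N]$. By Proposition \ref{prop:light}(2) and Lemma \ref{lem:count}, the set $G_N$ is covered by $O(2^{tN})$ cubes of $\cQ_N$, where
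\[
t\le m+p(d-m)+\frac{(1-p)\kappa\log(1/\alpha)+C}{L}.
\]
If $C_2$ is large, then $t<m+p(d-m)+\tau=s$. By \eqref{eq:criterion} and \eqref{eq:c},
\begin{equation}\label{eq:lower}
\log\frac1{c_*}\le mL+(d+2)\log L+(D+m)\log\frac1\alpha+C.
\end{equation}
Finally, $\tau\le d$ gives $1+\log L\le C(1/\tau+\log(1/\alpha))$, and the required estimate follows.
\end{proof}

\subsection{From blocks to measures}

Write $\R^d=\R^m\times\R^n$. A \emph{flat cube} is a closed $m$-dimensional cube in any position in $\R^d$.

\begin{definition}[Blocks]
Let $F\subset(0,1)^m\times(-1,1)^n$ be a finite union of disjoint flat cubes with a common \emph{side} $\sigma\le1$, and let $F^{\#}=F+(\Z^m\times\{0\})$. We call $F$ an \emph{$\alpha$-block} if every $x\in F$ has an $\alpha$-cone $\Gamma$ with $(x+\Gamma)\cap F^{\#}=\varnothing$. Its \emph{area} is $\cH^m(F)$. Its \emph{gap} is the largest $\lambda\le1$ such that distinct cubes of $F^{\#}$ are at least $\lambda\sigma$ apart.
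\end{definition}

\begin{proposition}\label{prop:iterate}
Let $\alpha<\alpha'<1$. If there is an $\alpha'$-block with area $A>1$, side $\sigma$ and gap $\lambda$, then
\[
c_*(m,s,d,\alpha,p)\le C\big(\sigma\lambda(\alpha'-\alpha)\big)^{-m}A^{-(1-p)m/\tau}.
\]
\end{proposition}

To treat $p>0$ we splice the construction with Lebesgue measure, as in the sharpness examples of \cite{KSS}.

\begin{proof}
Let $\gamma=\lambda(\alpha'-\alpha)$, and let $L$ be the largest integer with $2^L/\sigma<A^{(1-p)/\tau}$. It is enough to prove $c_*\le C(2^{-L}/\gamma)^m$. Since $c_*\le1$, we may assume that $2^L\gamma$ exceeds a large constant.

Let $I=[0,1]^m\times\{0\}$, and let $U$ be its closed $\lambda/3$-neighbourhood. A \emph{step} of ratio $r$ is a finite family of similarities of ratio $r$, mapping $U$ into itself, whose images are at least $\lambda r/3$ apart. Let $F$ be the block, and put
\[
\widetilde F=2^{-L}\big(F+(\{0,\dots,2^L-1\}^m\times\{0\})\big),\qquad\rho=2^{-L}\sigma.
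\]
Choose similarities $f_i$ taking $I$ onto the $A\rho^{-m}$ cubes of $\widetilde F$. The sets $f_i(U)$ lie within $C2^{-L}$ of $I$, so the $f_i$ form a step of ratio $\rho$. We call it the \emph{block step}. Its similarity dimension is
\begin{equation}\label{eq:s0}
s_0=m+\frac{\log A}{\log(1/\rho)}>m+\frac{\tau}{1-p}.
\end{equation}

Any sequence of steps defines a nested family of copies of $U$. Let $\mu$ be the measure obtained by dividing the mass equally at each step. If $\rho_t$ is the product of the first $t$ ratios, the copies of generation $t$ are at least $\lambda\rho_t/3$ apart.

\begin{claim*}
If steps $t+1$ and $t+2$ are block steps, then $\Theta_\alpha(\mu,x,r)\le C(2^{-L}/\gamma)^m$ for all $x\in\spt\mu$ and $\lambda\rho_{t+1}/3\le r<\lambda\rho_t/3$.
\end{claim*}

The ball $B(x,r)$ meets only one copy of generation $t$. After a similarity, we may assume that this copy is $U$ and that $x\in f_i(U)$. Because step $t+2$ is a block step, $\spt\mu\cap U$ lies within $C2^{-L}\rho$ of $\widetilde F$. Moreover, the mass of $f_i(U)$ is shared equally among the $2^{mL}$ congruent subcubes of $f_i(I)$, and each share lies within $C2^{-L}\rho$ of its subcube. Thus
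\begin{equation}\label{eq:regular}
C^{-1}u^m\le\frac{\mu(B(x,u\rho))}{\mu(f_i(U))}\le Cu^m\quad\text{for }C2^{-L}\le u\le\lambda/3.
\end{equation}
Choose $x'\in\widetilde F$ within $C2^{-L}\rho$ of $x$, and a cone such that $x'+\Gamma(V,\theta,\alpha')$ misses $\widetilde F$. By Lemma \ref{lem:cones}(2), every $y\in\spt\mu\cap U$ in $x+\Gamma(V,\theta,\alpha)$ satisfies $|y-x|\le C2^{-L}\rho/(\alpha'-\alpha)$. The claim follows from \eqref{eq:regular}, used for this radius and for the radius $\lambda\rho/3\le r$.

If $p=0$, use only block steps. Then $\mu$ has local dimension $s_0>s$ on its support, and the bound of the claim holds at all small scales.

Let $p>0$. For large $T'$ there is a step of ratio $\rho^{T'}$ with at least $C^{-1}\lambda^d\rho^{-dT'}$ maps, obtained by placing the copies on a grid in $U$. Alternate $T$ block steps with one such step. Then $\mu$ is self-similar with strong separation, and its local dimension is constant on its support. By the claim, the dyadic scales at which the bound fails have upper density at most $(T'+2)/(T+T')$. Let $T,T'\to\infty$ so that this ratio increases to $p$. The dimension then tends to $(1-p)s_0+pd$, which exceeds $s$ by \eqref{eq:s0}.

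In both cases $C(2^{-L}/\gamma)^m$ is not admissible.
\end{proof}

\subsection{A planar configuration}

The next lemma is the core of the construction. Sets whose points are accessible along varying directions go back to Nikodym; see \cite{Falconer}. Here we need whole sectors to be empty, we may lose only a constant factor in the number of points, and the resolution $\delta$ must be polynomial in $\beta$.

\begin{lemma}\label{lem:planar}
There is an absolute constant $C$ with the following property. For $0<\beta\le1/800$ there are $\delta\in[\beta^C,1]$, a set $P\subset[-1,1]^2$ with $\card P\ge1/(C\beta\delta)$, and a function $a\colon P\to[0,1]$ such that
\begin{equation}\label{eq:planar}
|\xi-a(u)\zeta|\ge\beta\zeta+\delta
\end{equation}
whenever $u,u'\in P$ are distinct, $u'-u=(\xi,\zeta)$ and $\zeta\ge0$.
\end{lemma}

\begin{proof}
We regard $\zeta$ as height, and consider lines $\ell$ given by $\xi=\ell(\zeta)=a\zeta+b$. We call $a$ the slope. Sets of lines are measured by $da\,db$; for every $\zeta$, the pair $(a,\ell(\zeta))$ gives affine coordinates preserving this measure. We shall stop most of the lines on short horizontal segments, each of which receives only a narrow range of slopes.

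\smallskip
\emph{Step 1: Beams.} A \emph{beam} is a triple $(R,\zeta,I)$, where $R$ is a nonempty bounded open convex set of lines, $\zeta\in\R$, and $I$ is a compact interval containing the slopes of these lines. Let $J$ be the open interval $\{\ell(\zeta):\ell\in R\}$. The \emph{plate} of the beam is $J\times\{\zeta\}$. Its \emph{shadow} is the triangle
\[
\{(\xi,\zeta-t):t\ge0,\ \xi+tI\subset J\},
\]
which has the plate as its top side and has depth $|J|/|I|$.

To \emph{split} a beam, first make an affine change of coordinates, preserving horizontal lines and the order of heights, so that $\zeta=0$, $J=(-9,9)$ and $I=[-1,1]$. The shadow is then $\{(\xi,-t):t\ge0,\ |\xi|<9-t\}$. We call $(-1,1)\times\{0\}$ the \emph{gate}, and denote by $R^*$ the set of lines of $R$ which cross it. The beam has the following children, empty ones being omitted.
\begin{itemize}
\item Two \emph{side children} consist of the lines of $R$ with $\ell(0)\in(-9,-1)$ and with $\ell(0)\in(1,9)$. They keep the height $0$ and the interval $I$.
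\item For $i=-4,\dots,3$, a \emph{lower child} consists of the lines of $R^*$ with $\ell(-3)\in(i,i+1)$. Its height is $-3$, and its interval is $[v_i,v_i+1]$, where $v_i$ is the point of $[-1,0]$ nearest to $-(i+2)/3$.
\end{itemize}
The lines of the $i$th lower child have slopes in $(-\frac{i+2}3,-\frac{i+2}3+1)\cap[-1,1]$, so this child is indeed a beam. Its interval is half as long as $I$. Up to a null set, the children partition $R$.

The shadows of the side children lie in $\{\xi<-1-t\}$ and $\{\xi>1+t\}$. Those of the lower children lie in $\{3\le t<4,\ |\xi|<1+t\}$. The latter are pairwise disjoint: a common point $(\xi,-3-t)$ for $i<i'$ would give $\xi+tv_i<i+1\le i'<\xi+tv_{i'}$, whereas $v_i\ge v_{i'}$. Also, $|\ell(-t)|<1+t$ for $\ell\in R^*$ and $t\ge0$. We obtain two properties.
\begin{itemize}
\item[(a)] The shadows of the children are disjoint subsets of the shadow of the parent.
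\item[(b)] If $\ell$ belongs to a child, the part of $\ell$ strictly above the plate of that child misses the shadows of all the children.
\end{itemize}

The length of the set of slopes of lines in $R$ through $(\xi,0)$ is a concave function of $\xi\in(-9,9)$. If $G$ is its supremum, this function is at least $4G/9$ on the gate. Hence $|R^*|\ge8G/9$, while $|R|\le18G$. This gives a third property.
\begin{itemize}
\item[(c)] We have $|R^*|\ge|R|/21$. The lines of $R^*$ which cross the gate within $\epsilon|J|$ of one of its ends have measure at most $41\epsilon|R^*|$.
\end{itemize}

\smallskip
\emph{Step 2: The tree.} Start from the beam with $R=\{0<a<1,\ 0<b<1\}$, $\zeta=0$ and $I=[0,1]$. Its shadow lies in $[-1,1]^2$. A descendant has \emph{level} $j$ if its interval has length $2^{-j}$. Choose $j_*\ge1$ with $2^{j_*}\le1/(400\beta)<2^{j_*+1}$, and call the beams of level $j_*$ \emph{final}. Perform $84j_*$ rounds, in each of which all current beams that are not final are split.

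Suppose that, at the end, the lines in non-final beams have measure $\nu$. By (c), in every round the level increases for a set of lines of measure at least $\nu/21$. This happens at most $j_*$ times to each line, so $\nu\le1/4$. The tree has at most $10^{84j_*+1}$ beams. Put $\delta=10^{-84j_*-3}$, so that $\delta\ge\beta^C$.

We note that
\begin{itemize}
\item[(d)] a line of a final beam meets no other final plate at or above the height of its own plate.
\end{itemize}
Indeed, let $\pi$ and $\pi'$ be the children of the last common ancestor which lead to the two final beams, with the line belonging to $\pi$. Between the plate of $\pi$ and its own final plate, the line stays in the shadow of $\pi$, by (a) and convexity. So it misses the shadow of $\pi'$ there, by (a), and also higher up, by (b). The other final plate lies in that shadow.

\smallskip
\emph{Step 3: Good lines.} The branch leading to a final beam passes through $j_*$ gates, one at each level $j<j_*$. Call a line of this beam \emph{good} if
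\begin{itemize}
\item its slope lies in $(\beta,1-\beta)$;
\item it crosses the final plate at distance greater than $\delta$ from the ends;
\item it crosses each gate on the branch at distance greater than $\beta2^j|J|+\delta$ from the ends, where $j$ is the level of the gate and $|J|$ is the length of the plate that was split to form it.
\end{itemize}
The sets $R^*$ of a given level are disjoint. By (c), the lines which are not good, including those in no final beam, have measure at most
\[
\tfrac14+2\beta+\sum_{j<j_*}41\beta2^j+2\delta\cdot10^{84j_*+1}<\tfrac12.
\]
The slopes in a final beam lie in an interval of length $2^{-j_*}$. Hence the points at which good lines cross their own final plates form a set of total length at least $2^{j_*-1}$. On each final plate choose a maximal $\delta$-separated set of such points, and let $P$ be the union. Then $\card P\ge2^{j_*}/(4\delta)$. For $u\in P$, let $a(u)$ be the slope of a good line through $u$ belonging to the beam of $u$.

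Let $\ell$ be any line which passes within horizontal distance $\delta$ of $u$ and has slope within $\beta$ of $a(u)$. Its slope is in $(0,1)$, and it crosses the final plate of $u$. By (a), the point $u$ is at most $2^j|J|$ below the gate of level $j$, so $\ell$ also crosses every gate on the branch. The plate of each proper ancestor contains the next gate on the branch, so $\ell$ crosses all these plates. By induction along the branch, $\ell$ belongs to the final beam of $u$. Now (d) gives \eqref{eq:planar} when $u'$ lies on another plate. On the same plate, \eqref{eq:planar} is the $\delta$-separation.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: the upper bound}

\begin{proposition}\label{prop:block}
For $0<\alpha\le1/C$ there is an $\alpha$-block with area at least $\alpha^{-\kappa}/C$, side at least $\alpha^C$ and gap at least $\alpha/C$.
\end{proposition}

\begin{proof}
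Let $\beta=C_3\alpha$, and write points as $(x,z)\in\R^m\times\R^n$. Consider $m\times n$ matrices $\ba=(a_{ij})$ with entries in $[0,1]$, and vectors $\theta\in\S^{n-1}$ all of whose coordinates are at most $-1/(2\sqrt n)$. For such a pair, let
\[
f(x,z)=|x-\ba z|-\beta|z|,\qquad g(x,z)=z\cdot\theta-\beta|z|,\qquad\psi=\max\{f,g\}.
\]
These functions are $C$-Lipschitz and positively homogeneous. Let $V=\{(\ba z,z):z\in\R^n\}$. If $y=(x,z)\in X(V,\alpha)$, then $|x-\ba z|\le C\alpha|y|$, and hence $|y|\le C|z|$ for small $\alpha$. Thus, if $C_3$ is large, $\psi\le0$ on the $\alpha$-cone $\Gamma(V,(0,\theta),\alpha)$. It suffices to assign a pair $(\ba,\theta)$ to each $u\in F$ so that $\psi(u'-u)>0$ for all other $u'\in F^{\#}$.

We first define finite sets $Y_0,\dots,Y_{mn}\subset B(0,C)$ and numbers $\delta_t\in[\beta^C,1]$. Each point of $Y_0$ will prescribe $\theta$. For $t\ge1$, each point of $Y_t$ will prescribe one entry of $\ba$. We shall have
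\begin{equation}\label{eq:stage}
\psi(y'-y)\ge\delta_t/C\quad\text{for distinct }y,y'\in Y_t,
\end{equation}
for every pair $(\ba,\theta)$ that agrees with the prescription of $y$.

\smallskip
\emph{The half-space.} Take a $4\beta$-separated set $\Sigma\subset\S^{n-1}$ of at least $\beta^{1-n}/C$ points, all of whose coordinates are at least $1/(2\sqrt n)$. Let $\delta_0=\beta^2$ and $Y_0=(\delta_0\Z^m\cap[0,1]^m)\times\Sigma$. The point $y=(x,z)$ prescribes $\theta=-z$. Let $y'=(x',z')$ be another point. If $z'=z$, then $f(y'-y)\ge\delta_0$. Otherwise
\[
g(y'-y)=\tfrac12|z'-z|^2-\beta|z'-z|\ge4\beta^2.
\]
So \eqref{eq:stage} holds, and $\card Y_0\ge\beta^{1-n}\delta_0^{-m}/C$.

\smallskip
\emph{The plane.} Let $t\in[mn]$ enumerate the pairs $(i,j)\in[m]\times[n]$. Take $P$, $a$ and $\delta_t=\delta$ from Lemma \ref{lem:planar}, and let
\[
Y_t=\{(\xi e_i+x,\zeta e_j):(\xi,\zeta)\in P,\ x\in\delta\Z^m\cap[0,1]^m,\ x_i=0\}.
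\]
Such a point prescribes $a_{ij}=a(\xi,\zeta)$. We have $\card Y_t\ge\beta^{-1}\delta^{-m}/C$. To check \eqref{eq:stage}, write $y'-y=(x,\zeta e_j)$. If $y$ and $y'$ come from the same point of $P$, then $\zeta=0$ and $f(y'-y)\ge\delta$. If they do not and $\zeta\ge0$, then \eqref{eq:planar} gives
\[
f(y'-y)\ge|x_i-a_{ij}\zeta|-\beta\zeta\ge\delta.
\]
If $\zeta<0$, then \eqref{eq:planar} with the two points exchanged gives $|x_i|\ge\delta-|\zeta|$, so $f(y'-y)\ge\delta-3|\zeta|$. In this case also $g(y'-y)\ge|\zeta|/(4\sqrt n)$. One of these two bounds is at least $\delta/C$.

\smallskip
\emph{Steep cubes.} Given $\ba$, put $w_i=(\ba e_i+2\beta e_i,e_i)$ for $i\le q$, and $w_i=(e_i,0)$ for $q<i\le m$. For $(x,z)=\sum t_iw_i$ we have
\[
z=(t_1,\dots,t_q,0,\dots,0),\qquad x-\ba z=(2\beta t_1,\dots,2\beta t_q,t_{q+1},\dots,t_m).
\]
Hence $f>0$ on the span of the $w_i$, except at the origin, and the map $(t_i)\mapsto\sum t_iw_i$ is $C$-bi-Lipschitz. So $\{\sum t_iw_i:|t_i|\le1\}$ contains a flat cube of side $1/C$. Let $W_{\ba}$ be the union of the translates of this cube by the vectors $(v,0)$, where
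\[
v\in(10d\beta\Z\cap[0,1])^q\times\{0\}^{m-q}.
\]
For points $y,y'$ of different translates, $f(y'-y)\ge10d\beta-4\beta-2\sqrt q\,\beta\ge\beta$. Thus $f(y'-y)>0$ for all distinct $y,y'\in W_{\ba}$, the cubes are at least $\beta/C$ apart, and $\cH^m(W_{\ba})\ge\beta^{-q}/C$.

\smallskip
\emph{The block.} Let $\epsilon=\epsilon(d)>0$ be small, $\rho_0=\epsilon$ and $\rho_{t+1}=\epsilon\delta_t\rho_t$. Let $u_0$ be the centre of $[0,1]^m\times\{0\}$. Every sequence $(y_t)\in Y_0\times\dots\times Y_{mn}$ prescribes a pair $(\ba,\theta)$, which we assign to the points of
\[
u_0+\sum_{t=0}^{mn}\rho_ty_t+\rho_{mn+1}W_{\ba}.
\]
Let $F$ be the union of these sets. Distinct points $u,u'$ from the same sequence satisfy $\psi(u'-u)>0$, as we have just seen. If their sequences first differ at the index $t$, then $u'-u$ is within $C\rho_{t+1}$ of $\rho_t(y_t'-y_t)$. By \eqref{eq:stage},
\[
\psi(u'-u)\ge\rho_t\delta_t(C^{-1}-C\epsilon)\ge\rho_{t+1},
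\]
and in particular $|u'-u|\ge\rho_{mn+1}/C$. Finally, $F\subset B(u_0,C\epsilon)$, so $f(u'-u)>0$ when $u'$ lies in another integer translate of $F$.

Thus $F$ is an $\alpha$-block with the stated side and gap. Its area is at least
\[
C^{-1}\beta^{-q}\rho_{mn+1}^m\prod_{t=0}^{mn}\card Y_t\ge C^{-1}\beta^{-q-(n-1)-mn}=C^{-1}\beta^{-\kappa}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound for $c_*$]
If $\alpha$ is smaller than a constant depending on $d$, apply Proposition \ref{prop:iterate} to the $2\alpha$-block given by Proposition \ref{prop:block}. We get
\[
\log\frac1{c_*}\ge\frac{(1-p)m}{\tau}\Big(\kappa\log\frac1\alpha-C\Big)-C\log\frac1\alpha.
\]
For the remaining $\alpha$, the same inequality follows from $c_*\le1$ after increasing $C$. This completes the proof of Theorem \ref{thm:main}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}\label{sec:limit}

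We begin with blocks which lose no constant factor. They are iterated zigzags, of the kind familiar from Venetian blind constructions. Their length is given by a discrete form of the classical formula for the inverse range of Brownian motion \cite{Imhof}.

\begin{lemma}\label{lem:zigzag}
For $0<\alpha<1$ and $A<\alpha^{-2}$ there is an $\alpha$-block of area at least $A$. If $d=2$ and $\alpha\le1/\sqrt2$, the same is true for all $A<2\alpha^{-2}$.
\end{lemma}

\begin{proof}
First let $d=2$. Put $\beta=\arcsin\alpha$ and $\omega=(\pi-2\beta)/(N+4)$, with $N$ large. We construct finite families $\cF_i$ of disjoint closed segments in $(0,1)\times(-\frac14,\frac14)$. Each segment has a direction $\phi\in\omega\Z$ and a \emph{range}, which is an interval $I$ containing $0$ and $\phi$.

The family $\cF_0$ consists of one horizontal segment of length close to $1$, with $I=\{0\}$. To obtain $\cF_{i+1}$, keep the segments of $\cF_i$ with $|I|=N\omega$. Replace each of the others by a fine zigzag with the same end points, whose sides have equal lengths and directions $\phi\pm\omega$. Then delete tiny neighbourhoods of the vertices. The range of a new segment is the smallest interval containing its direction and the range of its parent.

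If the zigzags are fine enough, the following holds for every $i$. Let $x$ lie on a segment of $\cF_i$ with range $I$, and let $y\ne x$ lie on a segment of $\cF_i$ or on an integer horizontal translate of one. Then the direction of the line $xy$ is within $(2-2^{-i})\omega$ of $I$, modulo $\pi$. Indeed, a chord of a single zigzag has direction within $\omega$ of that of the parent. Distinct parents are a positive distance apart, so the directions of the chords between them change arbitrarily little.

Since $\pi-(N+4)\omega=2\beta$, each such $x$ has a line $V$ for which $x+X(V,\alpha)$ misses the periodic set. This double cone contains no horizontal direction, because $0\in I$.

Apart from the deletions, one replacement turns a segment into two families, each having $1/(2\cos\omega)$ times its length. So the length of $\cF_i$ can be made arbitrarily close to $\E(\cos\omega)^{-\min\{\nu,i\}}$, where $\nu$ is the first time at which the range of a simple random walk has length $N$. Consider a walk $S_t$ with steps $\pm1$, started at $j/2$ and stopped at the time $\nu_j$ when it reaches $\pm(j+2)/2$, where $0\le j<N$. The process $\cos(\omega S_t)/(\cos\omega)^t$ is a martingale, and $\cos(\omega S_t)$ is bounded below by a positive constant up to time $\nu_j$. Optional stopping shows first that $(\cos\omega)^{-\nu_j}$ is integrable, and then that its mean is $\cos(j\omega/2)/\cos((j+2)\omega/2)$. The time taken by the range to grow from $j$ to $j+1$ is distributed as $\nu_j$, and these times are independent. Hence
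\[
\E(\cos\omega)^{-\nu}=\frac{\cos(\omega/2)}{\cos(N\omega/2)\cos((N+1)\omega/2)}\longrightarrow\frac1{\sin^2\beta}\quad\text{as }N\to\infty.
\]
Take $N$ and then $i$ large, and fill almost all of $\cF_i$ with disjoint closed segments of equal length. We obtain a planar block $F$ of area arbitrarily close to $\alpha^{-2}$.

If $\alpha\le1/\sqrt2$, take the two copies $F\pm(0,\frac12)$. At points of the upper copy use the upper half of the double cone, and at points of the lower copy use the lower half. These halves are $\alpha$-cones by Lemma \ref{lem:cones}(3), and they miss both periodic copies. This doubles the area.

For general $d$, place $F$ in the $(x_1,z_1)$-plane. Multiply it by a family of disjoint cubes, of the same side as $F$, which fill almost all of $(0,1)^{m-1}$ in the variables $x_2,\dots,x_m$. Replace $V$ by its span $V'$ with the $z_2,\dots,z_n$ directions. A difference $y$ of two points of the periodic set has a planar part $y_1\notin X(V,\alpha)$ and a part $y_2\in\R^{m-1}$. So $\dist(y,V')^2\ge\alpha^2|y_1|^2+|y_2|^2\ge\alpha^2|y|^2$, as required.
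\end{proof}

The matching covering estimate uses perimeter to measure size. We give oriented lines in the plane the usual invariant measure $d\phi\,dt$, with $0\le\phi<2\pi$. By Cauchy's formula, the lines meeting a convex set $W$ have measure $2\per W$. A segment has perimeter equal to twice its length.

\begin{lemma}\label{lem:perimeter}
Let $0<\beta<\pi/2$ and $A>2/\sin^2\beta$. There is $C_0=C_0(\beta,A)$ such that the following holds for all sufficiently small $\rho$, depending only on $\beta$ and $A$. Let $E$ be a subset of a planar convex set of perimeter $1$. Suppose that each $x\in E$ has a direction $v_x$ such that $x+S(v_x,\beta)$ contains no ball $B(y,\rho)$ with $y\in E$. Then $E$ can be covered by finitely many convex sets with perimeters in $[\rho,C_0\rho]$ and total perimeter at most $A$.
\end{lemma}

\begin{proof}
Fix $\beta'<\beta$ and $\epsilon>0$ with $2(1+\epsilon)/\sin^2\beta'+2\epsilon\le A$. For $\rho\le r\le1$ and $F\subset E$, let $\cR_r(F)$ be the open set of oriented lines which, for some $x\in F$, pass at distance less than $r$ from $x$ and have direction in $S(v_x,\beta')$. There is $C'=C'(\beta,\beta')$ such that
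\begin{itemize}
\item[(i)] if $\cR_r(\{x\})$ meets $\cR_r(\{y\})$, then $|x-y|\le C'r$;
\item[(ii)] $E$ can be covered by $C'/r$ balls of radius $r$.
\end{itemize}
For (i), suppose that $y$ is ahead of $x$ along a common line. If $|x-y|/r$ were large, then $B(y,\rho)\subset x+S(v_x,\beta)$. For (ii), take finitely many directions such that every sector of half-angle $\beta'$ contains one of them, and take parallel lines spaced $r$ apart in each direction. Every set $\cR_r(\{x\})$ contains one of $O(1/r)$ such lines, so (ii) follows from (i) after increasing $C'$.

Consider a grid of squares of side $Rr$, with $R\ge2$. Let $E'$ be the set of points of $E$ at distance greater than $C'r$ from the grid lines. Averaging over translates of the grid, we can arrange that at most a proportion $4(C'+1)/R$ of the balls in (ii) meet $E\setminus E'$. We fix $R$ so large that these balls have total perimeter at most $\epsilon$. At most $4C'/r$ squares meet $E$. By (i), the sets $\cR_r(E'\cap Q)$ belonging to different squares $Q$ are disjoint.

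\begin{claim*}
There is $\lambda=\lambda(\beta,\beta',\epsilon,R)\in(0,1)$ such that, if $\rho=\lambda r$, each set $F=E'\cap Q$ can be covered by finitely many convex sets with perimeters in $[\rho,r]$ and total perimeter at most $|\cR_r(F)|/\sin^2\beta'+\epsilon r/(4C')$.
\end{claim*}

The lemma follows from the claim with $r=\rho/\lambda$. Indeed, all the lines involved meet a convex set of perimeter $1+2\pi r$, so $\sum_Q|\cR_r(E'\cap Q)|\le2(1+\epsilon)$ when $\rho$ is small.

To prove the claim, rescale so that $r=1$ and $Q=[0,R]^2$. Suppose that there are counterexamples $F_j$ with $\rho_j\to0$. Passing to a subsequence, the closures of $\{(x,v_x):x\in F_j\}$ converge in the Hausdorff metric to a compact set $\widehat F\subset Q\times\S^1$. Let $F$ be its projection to $Q$. For $(x,v)\in\widehat F$, the open sector $x+S(v,\beta)$ misses $F$. Splitting $\S^1$ into short arcs, we see that $F$ lies in finitely many Lipschitz graphs. At $\cH^1$ almost every $x\in F$ there is a tangent line, and both of its directions are limits of directions from $x$ to points of $F$. So neither lies in $S(v,\beta)$ if $(x,v)\in\widehat F$.

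Let $\cR$ be the set of oriented lines which, for some $(x,v)\in\widehat F$, pass through $x$ and have direction in $S(v,\beta')$. Such a line determines $x$, since of two candidates one would lie in the empty sector of the other. Apply the area formula to the projection along each direction, and integrate over the directions. We obtain
\[
|\cR|\ge\cH^1(F)\min_{0\le u\le\pi-2\beta'}\int_u^{u+2\beta'}\sin\phi\,d\phi=2\sin^2\beta'\,\cH^1(F).
\]
Every line of $\cR$ lies in $\cR_1(F_j)$ for all large $j$, so $|\cR|\le\liminf_j|\cR_1(F_j)|$.

We can cover $F$ by short arcs of the graphs, with total length arbitrarily close to $\cH^1(F)$. The convex hull of an arc has perimeter at most twice its length. Enlarging the hulls slightly and using compactness, we cover $F$ by finitely many open convex sets of perimeter at most $1$, with total perimeter at most $2\cH^1(F)+\epsilon/(8C')$. For large $j$, these sets cover $F_j$ and have perimeters at least $\rho_j$. This contradicts the choice of $F_j$.
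\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Apply Proposition \ref{prop:iterate} to a fixed $\alpha'$-block from Lemma \ref{lem:zigzag}, and let $\tau\to0$. Then let $\alpha'\searrow\alpha$ and let the area approach the bound in that lemma. This proves (1). For $d=2$ and $\alpha<1/\sqrt2$, it also gives $\liminf\frac\tau{1-p}\log\frac1{c_*}\ge\log\frac2{\alpha^2}$. It remains to prove (2).

Fix $A>2/\alpha^2$ and $\epsilon>0$. Use Proposition \ref{prop:light} with
\[
L=\Big\lceil\frac{(1+\epsilon)(1-p)\log A}{\tau}\Big\rceil,\qquad b=\lceil10\log L\rceil,\qquad\eta=L^{-3}.
\]
Then $L\to\infty$, and $\log(1/c)=(1+o(1))L$ by \eqref{eq:c}. It suffices to verify the condition in \eqref{eq:criterion} when $L$ is large.

A convex set $W$ has \emph{level} $k$ if $2^{-k-1}<\per W\le2^{-k}$. By Proposition \ref{prop:light}(3) and Lemma \ref{lem:cones}(3), we may rescale such a set and apply Lemma \ref{lem:perimeter} to $E_k\cap W$, with $\rho=2^{2-L}$. We get a cover of $E_k\cap W$ by convex sets $W'$, the \emph{regular children} of $W$, such that
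\[
2^{-L}\le\frac{\per W'}{\per W}\le2^{L_0-L}\quad\text{and}\quad\sum\per W'\le A\per W,
\]
where $L_0$ depends only on $\alpha$ and $A$. Put $t=1+(\log A)/(L-L_0)$. For large $L$ we have $t\le3/2$ and $L-L_0\ge b$. By the choice of $t$, the regular children satisfy $\sum(\per W')^t\le(\per W)^t$.

Fix $N$, and cover $\spt\mu$ by finitely many squares of level $1$. We grow a weighted tree from these squares, stopping at the sets of level at least $N$. A set $W$ of level $k<N$ has its regular children, each with weight $1$. For every $i\in[N-k]$ it also has $4^{i+1}$ further children, which are squares of perimeter $2^{-k-i}$ covering $W$. We say that they are reached by a \emph{jump} of length $i$, and give them weight
\[
L^{-5}2^{-(2-t+L^{-2})i}.
\]
The weighted sum of $(\per W')^t$ over all the children is at most
\[
(\per W)^t+4L^{-5}2^{-kt}\sum_{i\ge1}2^{-i/L^2}\le(1+32L^{-3})(\per W)^t\le(1+L^{-2})(\per W)^t.
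\]
Give each branch the product of the weights along it. A branch has at most $N$ steps, and ends in a set with perimeter in $[2^{-N-L},2^{-N}]$. Therefore
\begin{equation}\label{eq:weights}
\text{the total weight of the branches is }O\big(2^{tN}(1+L^{-2})^N\big).
\end{equation}

Let $x\in G_N$. We choose a branch of sets containing $x$. At a set of level $k<N$, pass to a regular child if $x\in E_k$. Otherwise make a jump of the least length $i$ for which $x\in E_{k+i}$ or $k+i=N$. Let the jumps start at the levels $k_\nu$ and have lengths $i_\nu$. Consecutive jumps are separated by a regular step, which raises the level by at least $L-L_0\ge b$. So the intervals $[k_\nu-b,k_\nu+i_\nu)$ are disjoint.

For $k_\nu\le k<k_\nu+i_\nu$ we have $x\notin E_k$. Thus either $k$ is lost at $x$, or all of $k-b,\dots,k$ are heavy. By the definition of $G_N$,
\[
\sum_\nu(i_\nu+b)\le b+(p+\eta)N+2(b+1)\eta N\le b+(p+L^{-2})N.
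\]
Since $5\log L\le(2-t)b$, the weight of the branch is at least
\[
2^{-(2-t+L^{-2})\sum_\nu(i_\nu+b)}\ge2^{-(2-t+L^{-2})(b+(p+L^{-2})N)}.
\]
Comparing with \eqref{eq:weights}, we see that $G_N$ is covered by $O(2^{t'N})$ sets of diameter at most $2^{-N}$, where
\[
t'=t+(2-t)p+CL^{-2}=1+p+\frac{(1-p)\log A}{L-L_0}+CL^{-2}.
\]
On the other hand, $s=1+p+\tau\ge1+p+(1+\epsilon)(1-p)(\log A)/L$. As $p\le p_0$, we have $t'<s$ for large $L$. So $c_*\ge c$, and
\[
\limsup\frac{\tau}{1-p}\log\frac1{c_*}\le(1+\epsilon)\log A.
\]
Letting $\epsilon\searrow0$ and $A\searrow2/\alpha^2$ finishes the proof.
\end{proof}

\section{Further remarks}\label{sec:remarks}

\emph{1)} For fixed $s$ and $p$ we do not obtain the exact exponent of $c_*$ as $\alpha\to0$. Theorem \ref{thm:main} and \eqref{eq:lower} place all limit points of $\log c_*/\log\alpha$ between
\[
\frac{(1-p)m\kappa}{\tau}-C\quad\text{and}\quad\frac{(1-p)m\kappa}{\tau}+D+m,
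\]
but we do not know whether there is a limit. The loss in our examples comes from the number of scales occupied by one block. Minimizing this number resembles the minimal distance problem for points and lines, in which tubes take the place of cones. That problem was settled in the plane by Cohen, Pohoata and Zakharov \cite{CPZ} and Pohoata \cite{Pohoata}.

\emph{2)} For $d\ge3$, Theorem \ref{thm:main} shows that the limit points of $\frac\tau{1-p}\log\frac1{c_*}$ in Theorem \ref{thm:limit} equal $m\kappa\log\frac1\alpha+O_d(1)$. We do not know their exact value. The planar case $\alpha\ge1/\sqrt2$ is also open; there they lie between $\log(1/\alpha^2)$ and $\log(2/\alpha^2)$.

\emph{3)} It is asked in \cite[Section 4, item 1]{SSS} whether the rapid deterioration of the constants with $d$ is due to the method. For conical densities, a deterioration is forced by the geometry: when $m$ is close to $d/2$, the coefficient $m\kappa$ is about $d^3/8$.

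\emph{4)} The lemmas of Section \ref{sec:prelim} also sharpen the homogeneity theorem \cite[Theorem 1.1]{SSS}, whose notation we use in this remark. For real $0<m<s<d$ and \emph{any} $p<\frac{s-m}{d-m}$, its conclusion holds for all small $\delta$ with $\epsilon=\epsilon_0(m,s,d,p)\delta^d$. Lebesgue measure shows that the power of $\delta$ is optimal.

To see this, assume that $\mu$ is well placed, let $L=\lceil\log(1/\delta)\rceil$, and choose $K=K(d)$ with $B(x,5r_k)\subset KQ^{k,x}$. Let $Z_k$ be the union of the cubes $Q'\prec_LQ\in\cQ_k$ with $\mu(Q')\le\epsilon\mu(KQ)$, so that $\mu(Z_k\cap Q)\le2^d\epsilon_0\mu(KQ)$. Let $E_k$ be the set of $x\notin Z_k$ with $\operatorname{hom}_{\delta,\epsilon,r_k}(\mu,x)<\delta^{-m}$. Then $E_k$ meets at most $C\delta^{-m}$ cubes $Q'\prec_LQ$, because a fixed proportion of these cubes lie in disjoint concentric balls of radius $\delta r_k$. For a fixed $u$ with $p<u<\frac{s-m}{d-m}$, Lemma \ref{lem:count} gives the exponent $m+u(d-m)+C/L$, which is less than $s$ for small $\delta$. Lemma \ref{lem:bc} and Lemma \ref{lem:rare}, with $\eta<u-p$, now give the claim.

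\end{document}
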